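# $R$ parity violating enhancement of $B_c^+\to\ell^+\nu$: a sum rule and the maximal branching ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far slepton exchange in the MSSM with $R$ parity violation can raise the branching ratios (BRs) of $B_c^+\to\ell^+\nu$, for any number of complex trilinear couplings. Gauge invariance and CKM unitarity give a sum rule among the leptonic amplitudes of $B_c$, $B_u$, $B_d$ and $B_s$. The unconstrained third generation coupling drops out of it. For final states with $\nu_e$ or $\nu_\mu$ we find BR$(B_c^+\to e^+\nu)\le3.6\times10^{-4}$ and BR$(B_c^+\to\mu^+\nu)\le3.1\times10^{-4}$, without any flavour symmetry. These values are roughly an order of magnitude below what semileptonic decays allow, and are within 20% of the true maxima permitted by leptonic $B$ decays. In the three coupling scenario, where BRs of 3%, 5% and 41% were found for $e$, $\mu$ and $\tau$, the limits summed over neutrino flavours become $9\times10^{-4}$, $2\times10^{-4}$ and 8%. We also quantify the cancellation between non-degenerate sleptons that is needed to evade the bounds.

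## 1 Introduction

Searches for purely leptonic $B$ decays have reached the Standard Model (SM) rates in several channels. The decay $B_s\to\mu^+\mu^-$ is now measured at the LHC, and the other $B_{d,s}$ modes with two light leptons are limited to BRs below $10^{-8}$. Belle and Belle II have recently brought the limit on $B_u^+\to\mu^+\nu$ to within a factor of two of the SM value [1].

Much less is known about $B_c^+\to\ell^+\nu$. Scalar interactions remove the helicity suppression of this decay, and the Minimal Supersymmetric Standard Model (MSSM) with $R$ parity violation supplies them at tree level. With two non-zero couplings, the limit on $B_u^+\to\ell^+\nu$ restricts the $B_c$ rate [2]. Akeroyd and Recksiegel [3] observed that a third coupling can cancel the $B_u$ amplitude. They obtained $B_c$ BRs of about 5% for light leptons and above 40% for the $\tau$. They also proposed that a fourth coupling could remove the constraint from $B_d$ decays, giving BRs of order one.

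This raises the question of what is allowed when the number of couplings is unrestricted. Jung and Straub [4] noted that $B_{d,s}\to\ell\ell'$ strongly constrain two of the three quark flavour components of the relevant operator. They concluded that sizeable effects in $b\to c\ell\nu$ remain possible through the third, and constrained these with semileptonic decays.

We eliminate the third component using $B_u^+\to\ell^+\nu$. The result is an inequality between the BRs of the four $B$ mesons which contains no $R$ parity violating coupling, in the spirit of the Grossman–Nir bound for kaons [5]. For light leptons accompanied by $\nu_e$ or $\nu_\mu$ it restores the correlation between $B_u$ and $B_c$ almost completely: arbitrarily many couplings gain less than 20% over the best choice of two.

Section 2 recalls what is known about the $B_c$ meson. Section 3 collects the decay rates and the experimental limits. In section 4 we derive the sum rule and the inequalities, and in section 5 we evaluate them and discuss fine tuning. We conclude in section 6.

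## 2 The $B_c$ meson

The mass and lifetime of the $B_c$ are $6.2745$ GeV and $0.510(9)$ ps [6], and lattice QCD gives $f_{B_c}=427(6)$ MeV [7]. None of its leptonic decays has been observed. LHCb has searched for $B_c^+\to\mu^+\nu\gamma$ [8], and the prospects for $B_c^+\to\tau^+\nu$ are discussed in [9].

The lifetime was used in [10] to argue that BR$(B_c^+\to\tau^+\nu)\lesssim30\%$. A limit of 10% was extracted from LEP data in [11], while the more cautious analysis of [12] admits 60%.

For light leptons, a strong low energy constraint on the operator $(\bar c_Lb_R)(\bar\ell_R\nu_L)$ comes from the endpoint of the $B\to D\ell\nu$ spectrum [4]. Let $C$ be its coefficient in units of $2\sqrt2G_FV_{cb}$. Ignoring the SM amplitude, eq. (4) below gives

$$
{\rm BR}(B_c^+\to\ell^+\nu)=0.50\,|C|^2 .
$$

We take $|C|\lesssim0.06$–$0.1$ as a rough measure of the semileptonic sensitivity, which leaves room for BRs of $(2$–$5)\times10^{-3}$. This estimate is used only for comparison.

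## 3 The decays $B_{u,c}^+\to\ell^+\nu$ and $B_{d,s}\to\ell^+\ell'^-$

We fix the flavour $l$ of the charged lepton and let $n$ be the flavour of the second lepton. With $q=u,c$ and $j=d,s$, the interactions we need are

$$
\begin{aligned}
{\cal L}=-2\sqrt2G_F\Big[&V_{qb}\delta_{ln}(\bar q_L\gamma^\mu b_L)(\bar\ell_{lL}\gamma_\mu\nu_{nL})+x_q^n(\bar q_Lb_R)(\bar\ell_{lR}\nu_{nL})\\
&+y_j^n(\bar d_{jL}b_R)(\bar\ell_{lR}\ell_{nL})+y_j'^n(\bar d_{jR}b_L)(\bar\ell_{lL}\ell_{nR})\Big]+{\rm h.c.},
\end{aligned}\tag{1}
$$

together with the SM loop contribution to $B_{d,s}\to\ell^+\ell^-$. All coefficients and quark masses are taken at the scale $m_b$. For each meson $B_a$ we define

$$
r_a=\frac{m_{B_a}^2}{m_b+m_a},\qquad K_a=\frac{G_F^2\,m_{B_a}f_{B_a}^2\tau_{B_a}}{8\pi}.
$$

The matrix elements are $\langle0|\bar a\gamma^\mu\gamma_5b|\bar B_a\rangle=if_{B_a}p^\mu$ and $\langle0|\bar a\gamma_5b|\bar B_a\rangle=-if_{B_a}r_a$.

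Any amplitude for the decay into two leptons can be written as $\sqrt2G_Ff_{B_a}\,\bar u_l(h_LP_L+h_RP_R)v_n$. Put $z_l=m_l^2/m_{B_a}^2$, and likewise $z_n$, with $\sigma=1-z_l-z_n$ and $\Lambda=\sigma^2-4z_lz_n$. Summing over spins gives

$$
{\rm BR}=K_a\Lambda^{1/2}\left[\sigma\left(|h_L|^2+|h_R|^2\right)-4\sqrt{z_lz_n}\,{\rm Re}(h_Lh_R^*)\right].\tag{2}
$$

The bracket equals $\sigma\,|h_R-2\sqrt{z_lz_n}\,h_L/\sigma|^2+(\Lambda/\sigma)|h_L|^2$. Hence, for every value of $h_R$,

$$
{\rm BR}\ge K_a\,\phi_a\,|h_L|^2,\qquad \phi_a\equiv\Lambda^{3/2}/\sigma .\tag{3}
$$

That the two scalar structures cannot cancel each other in $B_{d,s}\to\ell^+\ell^-$ was stressed in [13].

For the charged mesons $z_n=h_R=0$, so (3) is an equality with $\phi_q=(1-z_l)^2$. Summing over any set $S$ of neutrino flavours,

$$
{\rm BR}_S(B_q)=K_q\phi_q\sum_{n\in S}|a_q^n|^2,\qquad a_q^n=m_lV_{qb}\delta_{ln}+r_qx_q^n .\tag{4}
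$$

For the neutral mesons $h_L=r_jy_j^n+h_L^{\rm SM}$, while $y'$ enters only $h_R$. The measured BR is untagged and time integrated, and for $l\ne n$ it includes both charge assignments. It is therefore at least as large as (2) if we use the shorter of the two eigenstate lifetimes in $K_j$. Applying (3) to both the full and the SM amplitude, the triangle inequality gives

$$
r_j\sqrt{K_j}\,|y_j^n|\le D_j^n\equiv\frac{\sqrt{{\rm BR}_{\rm max}(B_j\to\ell_l\ell_n)}+\sqrt{{\rm BR}_{\rm SM}(B_j\to\ell_l\ell_n)}}{\sqrt{\phi_j}} .\tag{5}
$$

Tables 1 and 2 list the inputs. All limits are at 90% CL. For the two measured modes we use the upper end of the 90% interval.

| $\ell$ | $B_u^+\to\ell^+\nu$, SM | $B_u^+\to\ell^+\nu$, limit | $B_c^+\to\ell^+\nu$, SM |
|---|---|---|---|
| $e$ | $9.3\times10^{-12}$ | $9.8\times10^{-7}$ [14] | $2.2\times10^{-9}$ |
| $\mu$ | $4.0\times10^{-7}$ | $7.2\times10^{-7}$ [1] | $9.4\times10^{-5}$ |
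| $\tau$ | $8.9\times10^{-5}$ | $1.5\times10^{-4}$ [6] | $2.24\times10^{-2}$ |

*Table 1: Charged modes. For the muon we use the weaker (Bayesian) of the two limits in [1].*

| Pair | $B_d$ limit | $B_s$ limit | $D_d$ | $D_s$ |
|---|---|---|---|---|
| $ee$ | $2.5\times10^{-9}$ | $9.4\times10^{-9}$ | $5.0\times10^{-5}$ | $9.7\times10^{-5}$ |
| $e\mu$ | $1.0\times10^{-9}$ | $6.0\times10^{-9}$ | $3.2\times10^{-5}$ | $7.7\times10^{-5}$ |
| $\mu\mu$ | $1.5\times10^{-10}$ | $3.8\times10^{-9}$ | $2.3\times10^{-5}$ | $1.22\times10^{-4}$ |
| $e\tau$ | $1.6\times10^{-5}$ | $3.4\times10^{-4}$ | $4.51\times10^{-3}$ | $2.07\times10^{-2}$ |
| $\mu\tau$ | $1.2\times10^{-5}$ | $3.4\times10^{-5}$ | $3.91\times10^{-3}$ | $6.55\times10^{-3}$ |
| $\tau\tau$ | $1.6\times10^{-3}$ | $5.2\times10^{-3}$ | $5.6\times10^{-2}$ | $9.94\times10^{-2}$ |

*Table 2: Neutral modes [6, 15]. The SM BRs for $(B_d,B_s)$ are $(1.06\times10^{-10},\,3.65\times10^{-9})$ for $\mu\mu$ and $(2.2\times10^{-8},\,7.7\times10^{-7})$ for $\tau\tau$, and are otherwise negligible [16].*

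The entry for $B_s\to e\tau$ is indirect. For the scalar operators in (1), BR$(B^+\to K^+e\tau)\simeq0.09\,$BR$(B_s\to e\tau)$, and the former is below $3.1\times10^{-5}$ [17]. The operators $y$ and $y'$ produce electrons of opposite chirality, so they interfere in neither decay.

## 4 $B_u^+,B_c^+\to\ell^+\nu$ with arbitrary $R$ parity violating couplings

Bounds on $R$ parity violation from these decays are usually derived for one product of couplings at a time [2, 18, 19]. The gauge invariance relations between charged and neutral current coefficients are well known [4, 13, 20], and were applied to $b\to u\ell\nu$ in [21]. Proportional new physics effects in $B_c$ and $B_u$ decays were derived in [22] by assuming a $U(2)$ flavour symmetry. Here we assume neither a dominant product nor a flavour symmetry.

The lepton number violating trilinear superpotential is

$$
W=\tfrac12\lambda_{ink}L_iL_nE^c_k+\lambda'_{ijk}L_iQ_jD^c_k .
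$$

We work in the mass basis of the charged leptons and down type quarks. Since all couplings are kept, this is no restriction. The slepton interactions are

$$
{\cal L}=-\tilde\nu_i\left(\lambda_{inl}\bar\ell_{lR}\ell_{nL}+\lambda'_{ijk}\bar d_{kR}d_{jL}\right)+\tilde\ell_i\left(\lambda_{inl}\bar\ell_{lR}\nu_{nL}+\lambda'_{ijk}V^*_{qj}\bar d_{kR}q_L\right)+{\rm h.c.}
$$

If the doublets mix in flavour, $i$ labels their mass eigenstates.

As in [3], we keep tree level slepton exchange, and neglect squark exchange, bilinear terms and left–right sfermion mixing. We return to squarks in section 5. QCD running is independent of quark flavour and is absorbed in $\lambda'$. Integrating out the sleptons gives (1), with $j$ now running over $d,s,b$ and

$$
y_j^n=\sum_it_{ji}^n,\qquad x_j^n=\sum_i\kappa_it_{ji}^n,\qquad x_q^n=\sum_jV_{qj}x_j^n ,\tag{6}
$$

$$
t_{ji}^n=-\frac{\lambda_{inl}\lambda'^*_{ij3}}{2\sqrt2G_Fm^2_{\tilde\nu_i}},\qquad \kappa_i=\frac{m^2_{\tilde\nu_i}}{m^2_{\tilde\ell_i}}=\frac{m^2_{\tilde\nu_i}}{m^2_{\tilde\nu_i}-m_W^2\cos2\beta}.
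$$

The coefficient $y'$ is proportional to $\lambda^*_{iln}\lambda'_{i3j}$.

For $\tan\beta\ge1$ we have $\kappa_i\le1$. If a single doublet contributes to each channel, or if the contributing doublets are degenerate, then

$$
|x_j^n|\le|y_j^n| .\tag{7}
$$

This covers the parameter points tabulated in [3]. We assume (7) in this section and treat general masses in section 5.

Equations (5) and (7) already show why the fourth coupling proposed in [3] cannot hide $B_d\to\ell\ell'$. A coupling that generates $y'$ leaves (5) untouched. A cancellation within $y_d^n$ needs a second doublet, and for equal masses it cancels $x_d^n$ as well.

**The sum rule.** No leptonic decay of a neutral $B$ meson constrains $x_b^n$, so we eliminate it. In the standard parametrisation $\det V=1$, and unitarity gives

$$
V_{td}^*=V_{us}V_{cb}-V_{ub}V_{cs},\quad V_{ts}^*=V_{ub}V_{cd}-V_{ud}V_{cb},\quad V_{tb}^*=V_{ud}V_{cs}-V_{us}V_{cd}.\tag{8}
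$$

Together with (6), this implies

$$
V_{ub}\,x_c^n-V_{cb}\,x_u^n=V_{ts}^*\,x_d^n-V_{td}^*\,x_s^n .
$$

In terms of the full amplitudes (4), with $\rho=r_c/r_u>1$, this becomes

$$
a_c^n-\rho\frac{V_{cb}}{V_{ub}}a_u^n=-(\rho-1)\,m_lV_{cb}\,\delta_{ln}+\frac{r_c}{V_{ub}}\left(V_{ts}^*x_d^n-V_{td}^*x_s^n\right).\tag{9}
$$

Multiply (9) by $\sqrt{K_c\phi_c}$ and regard both sides as vectors with components $n\in S$. By (4), the norms of the two vectors on the left are given by the BRs. By (5) and (7), every component on the right is bounded. The reverse triangle inequality then gives our main result,

$$
\boxed{\ \left|\sqrt{{\rm BR}_S(B_c)}-\alpha\sqrt{{\rm BR}_S(B_u)}\right|\le\Big(\sum_{n\in S}w_n^2\Big)^{1/2}\ }\tag{10}
$$

where

$$
w_n=(\rho-1)\sqrt{{\rm BR}_{\rm SM}(B_c)}\;\delta_{ln}+\sqrt{\phi_c}\left(\beta_dD_d^n+\beta_sD_s^n\right),
$$

$$
\alpha=\rho\left|\frac{V_{cb}}{V_{ub}}\right|\sqrt{\frac{K_c\phi_c}{K_u\phi_u}},\qquad
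\beta_d=\frac{r_c}{r_d}\left|\frac{V_{ts}}{V_{ub}}\right|\sqrt{\frac{K_c}{K_d}},\qquad
\beta_s=\frac{r_c}{r_s}\left|\frac{V_{td}}{V_{ub}}\right|\sqrt{\frac{K_c}{K_s}} .
$$

No coupling or slepton mass appears in (10). The $\tan\beta$ enhanced charged Higgs contribution [23] only shifts $x_b^n$, so it is included automatically. More generally, (10) holds for any heavy new physics that acts on these decays through the gauge invariant operator $(\bar Qb_R)(\bar\ell_RL)$, for which $x_j^n=y_j^n$.

**Saturation.** Let $S=\{n,n'\}$ and keep the single coupling $\lambda_{nn'l}=-\lambda_{n'nl}$. Then $x_j^{n'}\propto\lambda'^*_{nj3}$ and $x_j^n\propto\lambda'^*_{n'j3}$, so these six numbers can be chosen freely. Since $V_{ub}\ne0$, we may take $x_d$, $x_s$ and $a_u$ as the independent variables for each neutrino flavour.

Choose $|y_d|$ and $|y_s|$ to saturate the neutral meson limits, with phases that align the three terms on the right of (9). Then choose the vector $(V_{cb}/V_{ub})a_u$ parallel to that right hand side, with its norm at the $B_u$ limit. Each triangle inequality applied to (9) is now an equality. The only remaining slack comes from $\kappa_i<1$, from the SM term in (5), and from a relative term of order $z_lz_n$ in (3). For electrons the last two are negligible, so (10) is attained as $\kappa_i\to1$.

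**Restricted third generation coupling.** If $x_b^n$ is known to be small, it is better to eliminate $x_d^n$. From (6) and (8),

$$
V_{ud}\,x_c^n=V_{cd}\,x_u^n+V_{tb}^*\,x_s^n-V_{ts}^*\,x_b^n .
$$

We insert this in (4), and use (5), (7) and $r_u\|x_u\|\le\|a_u\|+m_l|V_{ub}|$. This gives

$$
\sqrt{{\rm BR}_S(B_c)}\le\alpha'\left(\sqrt{{\rm BR}_S(B_u)}+\sqrt{{\rm BR}_{\rm SM}(B_u)}\right)+\Big(\sum_{n\in S}w_n'^2\Big)^{1/2},\tag{11}
$$

where

$$
w_n'=\sqrt{{\rm BR}_{\rm SM}(B_c)}\;\delta_{ln}+\sqrt{\phi_c}\left(\beta_s'D_s^n+\beta_b'|x_b^n|\right),
$$

$$
\alpha'=\rho\left|\frac{V_{cd}}{V_{ud}}\right|\sqrt{\frac{K_c\phi_c}{K_u\phi_u}},\qquad
\beta_s'=\frac{r_c}{r_s}\left|\frac{V_{tb}}{V_{ud}}\right|\sqrt{\frac{K_c}{K_s}},\qquad
\beta_b'=r_c\sqrt{K_c}\left|\frac{V_{ts}}{V_{ud}}\right| .
$$

The three coupling scenario of [3] has $\lambda'_{i33}=0$, and hence $x_b^n=0$. Small $\lambda'_{i33}$ is also favoured by neutrino masses [24].

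## 5 Numerical results

In addition to the $B_c$ parameters of section 2, we use the following inputs [6, 25].

- **CKM elements:** $|V_{ub}|=3.732\times10^{-3}$, $|V_{cb}|=0.04183$, $|V_{td}|=8.58\times10^{-3}$, $|V_{ts}|=0.04111$, $|V_{ud}|=0.9744$, $|V_{us}|\simeq|V_{cd}|=0.2249$, $|V_{tb}|=0.9991$.
- **Quark masses:** $m_b=4.18$ GeV, $m_c(m_b)=0.913$ GeV, $m_s(m_b)=0.078$ GeV, $m_{u,d}=0$.
- **Mesons $(B_u,B_d,B_s)$:** masses $(5.279,\,5.280,\,5.367)$ GeV, decay constants $(190.0,\,190.0,\,230.3)$ MeV, lifetimes $(1.638,\,1.517,\,1.43)$ ps. The last is that of the light $B_s$ eigenstate.

For $a=u,d,s,c$ these give

$$
r_a=(6.67,\ 6.67,\ 6.76,\ 7.73)\ {\rm GeV},\qquad K_a=(2.567,\ 2.378,\ 3.348,\ 4.798)\ {\rm GeV}^{-2}.
$$

For light leptons the coefficients are then

$$
\rho=1.159,\quad\alpha=17.76,\quad\beta_d=18.14,\quad\beta_s=3.145,
$$

$$
\alpha'=0.366,\quad\beta_s'=1.403,\quad\beta_b'=0.714 .
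$$

For $l=\tau$ we have $\sqrt{\phi_c}=0.920$ and $\alpha'=0.380$.

Table 2 gives $(w_e,w_\mu,w_\tau)=(1.22,\,0.82,\,147)\times10^{-3}$ for $l=e$, and $(0.82,\,2.33,\,92)\times10^{-3}$ for $l=\mu$. Taking $S=\{e,\mu\}$ in (10),

$$
\begin{aligned}
{\rm BR}(B_c^+\to e^+\nu_{e,\mu})&\le(0.01758+0.00147)^2=3.6\times10^{-4},\\
{\rm BR}(B_c^+\to\mu^+\nu_{e,\mu})&\le(0.01507+0.00247)^2=3.1\times10^{-4}.
\end{aligned}\tag{12}
$$

If $\tau$ lepton number is conserved, these are limits on the full observable BRs. The parametric uncertainty is about 10% and comes mainly from $|V_{cb}/V_{ub}|$. The results hold whenever the individual experimental limits hold, and we do not assign them a combined confidence level.

There is little room to improve (12) with these data. Take only $\lambda_{ill}\lambda'^*_{i33}\neq0$, with $i\ne l$. Then $x_d=x_s=0$ and the neutral decays keep their SM rates. With $x_b=-0.025$ for electrons and $x_b=-0.037$ for muons, the $B_u$ limits are saturated and the $B_c$ BRs are $3.1\times10^{-4}$ and $2.8\times10^{-4}$. The bounds (12) exceed these values by less than 20%.

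Table 3 collects all our limits. In evaluating (11) at $x_b=0$, the values of $(w'_e,w'_\mu,w'_\tau)$ in units of $10^{-3}$ are $(0.18,\,0.11,\,29.0)$ for $l=e$, $(0.11,\,9.85,\,9.19)$ for $l=\mu$, and $(26.7,\,8.5,\,278)$ for $l=\tau$.

| $B_c^+\to$ | [3], conservative | [3], optimistic | Limit, $x_b=0$ | Limit, any $x_b$ |
|---|---|---|---|---|
| $e^+\nu_{e,\mu}$ | $4\times10^{-5}$ | 51% | $3.3\times10^{-7}$ | $3.6\times10^{-4}$ |
| $\mu^+\nu_{e,\mu}$ | $4\times10^{-5}$ | 51% | $1.1\times10^{-4}$ | $3.1\times10^{-4}$ |
| $e^+\nu$, all flavours | 3.2% | 51% | $8.7\times10^{-4}$ | 2.7% |
| $\mu^+\nu$, all flavours | 4.7% | 51% | $2.0\times10^{-4}$ | 1.1% |
| $\tau^+\nu$, all flavours | 41% | 46% | 8.3% | none |

*Table 3: Upper limits from (10) and (11), including the SM amplitude. The entries from [3] are the largest single channel values. They omit the SM amplitude, and are converted from the width ratio ${\cal F}$ used there by BR $={\cal F}/(1+{\cal F})$.*

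The large light lepton BRs of [3] are now excluded by wide margins. For example, by (11), a 5% BR for $B_c^+\to\mu^+\nu_\tau$ with $x_b=0$ requires BR$(B_s\to\mu\tau)\gtrsim2\%$. This is several hundred times the experimental limit.

For unrestricted $x_b$, our method does not improve on existing constraints in channels with a $\tau$ or a $\nu_\tau$. The entries 2.7% and 1.1% are weaker than the semileptonic estimate of section 2, and for $l=\tau$ the limit on $B_d\to\tau\tau$ is too weak to give any bound.

Equation (10) still makes a prediction in these channels. A total BR$(B_c^+\to\mu^+\nu)=10^{-3}$ would require $w_\tau\ge0.016$. It would therefore imply BR$(B_d\to\mu\tau)\gtrsim1.6\times10^{-7}$ or BR$(B_s\to\mu\tau)\gtrsim5\times10^{-6}$.

**Bounds on couplings.** We can also bound the third generation products without assuming that they dominate. From $V_{ub}x_b=x_u-V_{ud}x_d-V_{us}x_s$ we obtain, for $n=e,\mu$,

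- $|x_b^n|\le0.027$ for $l=e$, that is $\left|\sum_i\lambda_{in1}\lambda'^*_{i33}\,(100\,{\rm GeV}/m_{\tilde\ell_i})^2\right|\le9\times10^{-3}$;
- $|x_b^n|\le0.039$ for $l=\mu$, that is $\left|\sum_i\lambda_{in2}\lambda'^*_{i33}\,(100\,{\rm GeV}/m_{\tilde\ell_i})^2\right|\le1.3\times10^{-2}$.

By (4) and (12), the same numbers 0.027 and 0.039 bound $|C|=|x_c^n/V_{cb}|$. This restricts the direction left open by the neutral meson argument of [4].

LHC dilepton data also probe $x_b$, through $b\bar b\to\ell\ell'$ (see [21, 26] for such analyses). For a specified mediator mass they can be more restrictive, and any such limit can be inserted in (11). The bounds (12) need no information on the mass or width of the mediator.

**Fine tuning.** We now drop assumption (7). Let $Y_j^n$ be the bound (5) on $|y_j^n|$. We measure the cancellation between doublets by a number $N\ge1$ such that $\sum_i|t_{ji}^n|\le NY_j^n$ for $j=d,s$.

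Let $\bar\kappa$ and $\Delta$ be the midpoint and the width of the range of the $\kappa_i$. Then $\bar\kappa\le1-\Delta/2$ and $\Delta\le m_W^2/(m_W^2+m_{\tilde\nu}^2)$, where $m_{\tilde\nu}$ is the lightest sneutrino mass. Writing $x_j^n=\bar\kappa y_j^n+\sum_i(\kappa_i-\bar\kappa)t_{ji}^n$, we find

$$
|x_j^n|\le\xi\,Y_j^n,\qquad\xi=1+\tfrac12(N-1)\Delta .\tag{13}
$$

Thus (10) and (11) hold for arbitrary masses with $D_j^n$ replaced by $\xi D_j^n$. They are unchanged for $N=1$.

Doubling either limit in (12) requires $\xi>6$. This means $N\gtrsim25$ for $m_{\tilde\nu}=100$ GeV and $N\gtrsim400$ for 500 GeV. A BR of 5% requires $\xi>140$, and hence $N\gtrsim700$ and $N\gtrsim10^4$ respectively. The cancellations used in [3] were much milder, at the level of 4–17%.

Some condition of this kind is necessary. Take two doublets with $t_{j1}=-t_{j2}\propto(V_{us},-V_{ud},0)$. Then $y_j=x_u=0$, while $x_c\propto\kappa_1-\kappa_2$ is not constrained by Tables 1 and 2.

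**Squark exchange.** Squarks generate vector operators, which add terms $m_lv$ to $a_q^n$ and $h_L$. Each $v$ is a sum of three products $\lambda'\lambda'^*/(4\sqrt2G_Fm_{\tilde q}^2)$, with a CKM rotation in the charged case. For $|\lambda'|\le1$ and $m_{\tilde q}\ge1$ TeV, using $\sum_j|V_{qj}|\le1.25$, we have $|v|\le0.057$. Repeating the derivation of (10), each $w_n$ grows by at most

$$
0.057\,m_l\sqrt{K_c}\left(1+\rho\left|\frac{V_{cb}}{V_{ub}}\right|+\frac{r_c}{r_d}\left|\frac{V_{ts}}{V_{ub}}\right|+\frac{r_c}{r_s}\left|\frac{V_{td}}{V_{ub}}\right|\right).
$$

For electrons this is $1.9\times10^{-3}$, so even these maximal squark effects only relax (12) to $4.7\times10^{-4}$. For $\mu$ and $\tau$ the neglect of squark exchange remains an assumption.

## 6 Conclusions

Slepton exchange contributes to the leptonic decays of $B_u$, $B_c$, $B_d$ and $B_s$ through one vector in quark flavour space for each lepton pair. Four amplitudes therefore depend on three numbers and obey the sum rule (9). Since the neutral decays cannot be hidden by operators of opposite chirality, the sum rule becomes the inequality (10) between BRs. It holds for any number of complex couplings, up to the cancellation between non-degenerate sleptons quantified in (13).

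For final states with $\nu_e$ or $\nu_\mu$, present data limit the electron and muon modes of the $B_c$ to $3.6\times10^{-4}$ and $3.1\times10^{-4}$. Explicit couplings come within 20% of both values. For $\lambda'_{i33}=0$, which includes the three coupling scenario, the limits summed over neutrino flavours are $8.7\times10^{-4}$, $2.0\times10^{-4}$ and 8.3% for $e$, $\mu$ and $\tau$.

Within slepton exchange and without tuning, a light lepton signal above (12) would have to involve a $\nu_\tau$ and be accompanied by $B_{d,s}\to\ell\tau$. Otherwise it would point to different interactions, such as those with a right handed charm quark, which can give BRs above $10^{-3}$ [27]. Better limits on $B_{d,s}\to\ell\tau$ would extend the bound (12) towards the sum over all neutrino flavours.

## References

[1] Belle and Belle II Collaborations, arXiv:2602.09800.

[2] S. Baek and Y. G. Kim, hep-ph/9906385.

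[3] A. G. Akeroyd and S. Recksiegel, hep-ph/0205176.

[4] M. Jung and D. M. Straub, arXiv:1801.01112.

[5] Y. Grossman and Y. Nir, Phys. Lett. B 398 (1997) 163.

[6] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.

[7] C. McNeile et al., arXiv:1207.0994.

[8] LHCb Collaboration, arXiv:2607.12825.

[9] M. D. Galati, K. De Bruyn, M. Mulder and M. van Veghel, arXiv:2602.00335.

[10] R. Alonso, B. Grinstein and J. Martin Camalich, arXiv:1611.06676.

[11] A. G. Akeroyd and C.-H. Chen, arXiv:1708.04072.

[12] M. Blanke et al., arXiv:1811.09603.

[13] R. Alonso, B. Grinstein and J. Martin Camalich, arXiv:1407.7044.

[14] Belle Collaboration, hep-ex/0611045.

[15] LHCb Collaboration, arXiv:2003.03999, arXiv:1710.04111, arXiv:1905.06614 and arXiv:1703.02508; Belle Collaboration, arXiv:2108.11649.

[16] C. Bobeth et al., arXiv:1311.0903.

[17] D. Bečirević, F. Jaffredo, J. P. Pinheiro and O. Sumensari, arXiv:2407.19060, Table 1 and section 4.3.

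[18] J.-H. Jang, J. K. Kim and J. S. Lee, hep-ph/9701283; H. K. Dreiner, M. Krämer and B. O'Leary, hep-ph/0612278.

[19] R.-M. Wang et al., arXiv:1602.06491.

[20] S. Karmakar, A. Dighe and R. S. Gupta, arXiv:2404.10061.

[21] A. Greljo, J. Salko, A. Smolkovič and P. Stangl, arXiv:2306.09401.

[22] J. Fuentes-Martín, G. Isidori, J. Pagès and K. Yamamoto, arXiv:1909.02519.

[23] W.-S. Hou, Phys. Rev. D 48 (1993) 2342.

[24] R. Barbier et al., hep-ph/0406039.

[25] Flavour Lattice Averaging Group, arXiv:2411.04268.

[26] S. Descotes-Genon, D. A. Faroughy, I. Plakias and O. Sumensari, arXiv:2303.07521.

[27] M. González-Alonso, J. Martin Camalich and K. Mimouni, arXiv:1706.00410.
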